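\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Optimal reconstruction of photon statistics from on/off detection}
\author{Claude}
\date{Autonomous unpublished manuscript}
%%%%%%%%%%%%%%
\begin{abstract}
The best worst-case accuracy with which photon statistics can be
reconstructed from $M$ runs of an on/off detector of efficiency
$\eta<1$, preceded by a variable attenuator, is determined without
truncating the Hilbert space. An explicit linear estimator recovers
the $n$-photon probability with an error of order
$M^{-\gamma}(\ln M)^{n+\gamma-1/2}$, where
$\gamma=\pi^{-1}\arcsin[\eta/(2-\eta)]$, and no adaptive scheme does
better. For the whole distribution of a field of bounded energy, the
optimal error is found together with its constant. Multiplexing onto
$o(\ln M)$ detectors improves neither the exponent nor this constant.
A phase-insensitive preamplifier improves both, and lowers the error
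of each probability to $M^{-1/2}$, up to logarithms, at any efficiency.
\end{abstract}
%%%%%%%%%%%%%%
\maketitle

The photon number distribution $\varrho_n$ is among the first things
one needs to know about a light source. It enters the security
analysis of quantum key distribution and the certification of
nonclassical light, and its parity gives the Wigner function at the
origin. Efficient number-resolving detectors usually work at cryogenic
temperatures, and homodyne tomography needs a mode-matched local
oscillator. It is therefore useful to know how much can be learned
with a detector that only reports whether light was present.
\par
Consider such an on/off detector, of quantum efficiency
$\eta\in(0,1]$, behind a calibrated attenuator that sets the overall
efficiency to any $\eta'\in[0,\eta]$. The probability of no click is
\begin{equation}
p(\eta')=q\,G(1-\eta'),\qquad G(z)=\sum_{n\ge0}\varrho_nz^n,
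\label{model}
\end{equation}
where $q>0$ is the known probability of no dark count. For a multimode
beam, $n$ is the total number of photons. The data are thus noisy
values of $G$ on the segment $[1-\eta,1]$, while the unknowns are its
Taylor coefficients at the origin.
\par
The inversion of (\ref{model}) was proposed by Mogilevtsev \cite{mogy}
and analyzed by Rossi, Olivares and Paris \cite{rop}. Zambra {\em et
al.} \cite{zambra} realized it for continuous-wave and pulsed light,
using an iterative maximum-likelihood algorithm on a truncated Hilbert
space. For pulsed light they chose where to stop the iteration by
fitting a model. Later experiments are reviewed in \cite{brida}.
Rigorous bounds on individual probabilities have since been derived
\cite{bounds}, as have entropy-regularized reconstructions for
multiplexed detectors \cite{hlousek} and tight tests of nonclassicality
\cite{kbs}. Fiur\'a\v{s}ek \cite{fiurasek} has computed, by linear
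programming, the values of $\varrho_n$ and of the parity that are
compatible with exactly known click probabilities. To our knowledge,
the best accuracy attainable from a finite number of runs has remained
unknown. In this letter we determine it, give a scheme that attains it
with no iteration and no assumed cutoff, and show how to go beyond it
with an amplifier. The work is entirely theoretical.
\par
Several ingredients come from elsewhere. The use of complex analysis
of generating functions, combined with two-point lower bounds, comes
from work on population recovery \cite{ms,psw,dos}, which covers
number-resolving detectors. Our $2\gamma$ is the classical harmonic
measure of a radial slit in the disc \cite{gm}, and an arcsine
exponent of the same origin was found by Brown and Grabovsky \cite{bg}
for the extrapolation of completely monotone functions. The
interpolation formula below is a variant of sinc interpolation
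\cite{stenger}. The effect of a preamplifier on the no-click outcome
was pointed out by Jeffers \cite{jeffers} in the context of
postselection.
\par
The procedure is as follows. Let $M$ independent runs be available, and
define $\kappa$, $\gamma$ and $\lambda$ by
\begin{equation}
\kappa=\frac{\eta}{2-\eta},\qquad
\gamma=\frac1\pi\arcsin\kappa,\qquad
\lambda e^{\pi\lambda}=qM .
\label{par}
\end{equation}
We assume $\lambda\ge2$ and put $h=\pi/\lambda$ and
$K=\lfloor\lambda^2\rfloor$. For $\nu=0,\dots,K$, one records the
no-click frequency $f_\nu$ in $M_\nu$ runs at efficiency $\eta_\nu$,
where
\begin{equation}
\eta_\nu=\frac{2\kappa}{\kappa+\cosh\nu h},\qquad
M_\nu=\big\lfloor M(1-e^{-h})e^{-\nu h}\big\rfloor .
\label{design}
\end{equation}
Note that $\eta_0=\eta$ and $\sum_\nu M_\nu\le M$. For $q=1$ and the
$3.4\times10^7$ runs spent on heralded photons in \cite{zambra}, this
design has 26 settings. The estimate $\hat\varrho_n$ is the coefficient
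of $z^n$ in
\begin{equation}
\hat G(z)=\frac{1}{q(1+z)}\sum_{\nu=-K}^{K}
(2-\eta_{|\nu|})\,f_{|\nu|}\,L(\zeta-\nu h),\qquad
L(u)=\frac{\sin\lambda u}{\lambda\sinh u},
\label{est}
\end{equation}
where $\zeta=\xi+i\beta$ is defined by
\begin{equation}
\cosh\zeta=W(z)\equiv\kappa\,\frac{1+z}{1-z},\qquad|\beta|<\frac\pi2 .
\label{map}
\end{equation}
The function $\cosh$ maps this strip onto the right half-plane and
identifies only $\zeta$ with $-\zeta$. Every even analytic function of
$\zeta$, and in particular the sum in (\ref{est}), is therefore
analytic in $|z|<1$. We shall prove that for every distribution and
every $0<r<1$,
\begin{equation}
\Big[\sum_{n\ge0}r^{2n}\,\mathbb E(\hat\varrho_n-\varrho_n)^2\Big]^{1/2}
\le\frac{80\sqrt\lambda}{\kappa y^2}\,e^{-\lambda\arcsin(\kappa y)},
\qquad y=\frac{1-r}{1+r}.
\label{finite}
\end{equation}
\par
We measure accuracy by the mean absolute error in the worst case over a
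class of distributions. The {\em optimal error} is its infimum over all
estimators and all rules for choosing the attenuations, including
random rules and rules that depend on earlier outcomes. Estimates need
not be normalized. The results below refer to $M\to\infty$ at fixed
$\eta$, $q$ and $n$, and $\asymp$ denotes equality up to factors
bounded above and below independently of $M$.
\par
(i) {\em For $\eta<1$, the optimal error for $\varrho_n$ over all
distributions is}
\begin{equation}
\mathcal E_n\asymp M^{-\gamma}(\ln M)^{n+\gamma-1/2},
\label{one}
\end{equation}
{\em and the estimator (\ref{est}) attains this order.}
\par
(ii) {\em Let $\eta\le1$, and let the mean photon number be at most
$N$, where $N$ may depend on $M$ but exceeds a constant $N_0>0$. The
optimal total error $\sum_n|\hat\varrho_n-\varrho_n|$ and the optimal
error for the parity $\sum_n(-1)^n\varrho_n$ are both}
\begin{equation}
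\big[1+o(1)\big]\min\Big\{1,\frac{N}{n_*}\Big\},\qquad
n_*=\frac{\kappa}{2\pi}\ln M .
\label{all}
\end{equation}
{\em They are attained by keeping the first $[1-o(1)]n_*$ coefficients
of (\ref{est}).}
\par
(iii) {\em Suppose that each run may use any passive linear network
with vacuum ancillas, feed-forward, and at most $d=o(\ln M)$ on/off
detectors or time bins, each of efficiency at most $\eta$. Then
(\ref{all}) is unchanged. For $\eta<1$ the optimal error for
$\varrho_n$ is $M^{-\gamma+o(1)}$, with or without the bound on the
mean.}
\par
(iv) {\em Suppose that the light occupies a fixed number $\mu$ of
modes, and that a quantum-limited phase-insensitive amplifier of gain
$g$ acts on them between the attenuator and the detector. For fixed
$g$, (i) and (ii) hold with $\kappa$ replaced by $\kappa_g$, where}
\begin{equation}
\kappa_g^{-1}-1=(\kappa^{-1}-1)/g .
\label{kg}
\end{equation}
{\em For $g=(\ln M)^2$ and any $\eta>0$, the error of $\hat\varrho_n$
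is $O[M^{-1/2}(\ln M)^{2n+1+\mu}]$ uniformly over all distributions,
and (\ref{all}) holds with $n_*=(\ln M)/2\pi$. No choice of gains
improves on this value of $n_*$.}
\par
We begin with the proof of (\ref{finite}). The inverse of (\ref{map})
is $x(t)=(\cosh t-\kappa)/(\cosh t+\kappa)$. It sends the closed strip
$|{\rm Im}\,t|\le\pi/2$ into the closed unit disc, and
$x(\nu h)=1-\eta_{|\nu|}$. Thus $F(t)=[1+x(t)]\,G(x(t))$ is analytic in
the strip, continuous on its closure, and bounded by 2. Integrate
$F(t)\sin\lambda\zeta/[\sin\lambda t\,\sinh(t-\zeta)]$ around the
rectangle $|{\rm Im}\,t|\le\pi/2$, $|{\rm Re}\,t|\le(j+\frac12)h$. On
the vertical sides $|\sin\lambda t|\ge1$, so their contribution
vanishes as the integer $j$ grows. The residues at $t=\zeta$ and
$t=\nu h$ give
\begin{align}
(1+z)G(z)&=\sum_{\nu\in\mathbb Z}F(\nu h)L(\zeta-\nu h)+b,
\label{interp}\\
b&=\frac{\sin\lambda\zeta}{2\pi}\sum_\pm\int_{-\infty}^\infty
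\frac{F(\tau\pm i\pi/2)\,d\tau}
{\sin[\lambda(\tau\pm i\pi/2)]\,\cosh(\tau-\zeta)} .
\label{rem}
\end{align}
By (\ref{model}), the mean of $(1+z)\hat G(z)$ is the part of the sum
with $|\nu|\le K$. The error therefore consists of $b$, the omitted
terms, and the statistical fluctuation.
\par
Let $|z|=r$, and write $S=\cos\beta$, $c=\cosh\xi$ and
$\sigma=\pi/2-|\beta|$. Then ${\rm Re}\,W=Sc$ and $|W|^2=c^2+S^2-1$,
so $r=|W-\kappa|/|W+\kappa|$ gives
\[
\frac{y}{1+y^2}=\frac{\kappa Sc}{c^2+S^2+\kappa^2-1}
\le\frac{S/\kappa}{1+(S/\kappa)^2}.
\]
The inequality holds because $S^2+\kappa^2-1\le1$, which makes the
middle expression decreasing in $c\ge1$. Since $y/(1+y^2)$ increases on
$[0,1]$, we get $S\ge\kappa y$, that is,
$\sigma\ge\arcsin(\kappa y)$. We also have $|1+z|\ge y$ and
$e^{|\xi|}\le2|W|+1\le3/y$. In (\ref{rem}) we use
$|\sin\lambda\zeta|\le e^{\lambda|\beta|}$,
$|\sin\lambda(\tau\pm i\pi/2)|\ge\sinh(\pi\lambda/2)$ and
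$|\cosh(\tau-\zeta)|\ge S\cosh(\tau-\xi)$, and obtain
\begin{equation}
|b|\le5e^{-\lambda\sigma}/(\kappa y).
\label{bias}
\end{equation}
\par
Next we bound the kernel. For $u=v+i\beta$ one has
$|\sin\lambda u|\le e^{\lambda|\beta|}\min\{1,\lambda|u|\}$, while
$|\sinh u|=(\sinh^2v+\sin^2\beta)^{1/2}$ is at least as large as each
of $2|u|/\pi$, $|\sinh v|$ and $|\sin\beta|\cosh v$. It follows that
\[
|L(u)|\le\frac{\Lambda e^{\lambda|\beta|}}{\cosh v},\qquad
\Lambda=\min\Big\{2,\frac1{\lambda|\sin\beta|}\Big\}.
\]
Hence $|L(\zeta-\nu h)|\le Be^{-|\nu|h}$ with
$B=6\Lambda e^{\lambda|\beta|}/y$. Because $1-e^{-h}\ge1/\lambda$, the
terms of (\ref{interp}) with $|\nu|>K$ add up to at most
$4B\lambda e^{-\pi\lambda}$. Because also $Kh\le\pi\lambda$, the
numbers rounded down in (\ref{design}) are at least 1, so
$M_\nu\ge Me^{-\nu h}/(2\lambda)$. The independent variables $f_\nu/q$
then have variances at most $1/(qM_\nu)\le2e^{\nu h-\pi\lambda}$, and
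they enter $(1+z)\hat G$ with coefficients of modulus at most
$4Be^{-\nu h}$. The variance of $(1+z)\hat G$ is thus at most
$32B^2\lambda e^{-\pi\lambda}$. Adding the three errors, with
$\lambda\ge2$, we find
\begin{equation}
\big[\mathbb E|\hat G(z)-G(z)|^2\big]^{1/2}
\le\frac{|b|}{y}+\frac{36\Lambda\sqrt\lambda}{y^2}\,e^{-\lambda\sigma}.
\label{point}
\end{equation}
Together with (\ref{bias}) and Parseval's identity on $|z|=r$, this
proves (\ref{finite}).
\par
As a first application we obtain the upper bound in (ii). Keep the
$\hat\varrho_n$ with
$n\le n_1=\lfloor\frac12\kappa\lambda(1-\lambda^{-1/4})\rfloor$ and
set the others to zero. Choose $y=\lambda^{-1/2}$ in (\ref{finite}).
Using $\ln(1/r)\le2y/(1-y^2)$, $\arcsin(\kappa y)\ge\kappa y$ and the
Cauchy--Schwarz inequality, we get
\[
\mathbb E\sum_{n\le n_1}|\hat\varrho_n-\varrho_n|
\le\sqrt{n_1+1}\;\frac{80\lambda^{3/2}}{\kappa}\,
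e^{-\kappa\lambda^{1/4}[1+o(1)]}=o(1/\lambda).
\]
By Markov's inequality the discarded probability is at most
$\min\{1,N/(n_1+1)\}$. Since $\pi\lambda/\ln M\to1$, we have
$n_1/n_*\to1$, and the total error is at most (\ref{all}). The same
holds for the parity, whose error never exceeds the total error.
\par
The upper bound in (i) needs a finer estimate of $b$. Let $\eta<1$ and
$r=1/\lambda$. We may take $\zeta=i\arccos\kappa+O(1/\lambda)$, so that
$\sigma=\pi\gamma+O(1/\lambda)$ and $\Lambda=O(1/\lambda)$. The last
term of (\ref{point}) is then $O(\lambda^{-1/2}e^{-\pi\gamma\lambda})$,
and we claim the same for $b$. On the edges of the strip,
\[
x(\tau\pm i\pi/2)=-e^{\mp i\theta(\tau)},\qquad
\frac1{\sin\lambda(\tau\pm i\pi/2)}
=\mp2i\,e^{-\pi\lambda/2\pm i\lambda\tau}\big[1+O(e^{-\pi\lambda})\big],
\]
with $\theta=2\arctan(\kappa^{-1}\sinh\tau)$. Since $G$ is a convex
combination of powers $z^m$, the claim follows if, uniformly in
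$m\ge0$,
\begin{equation}
\int_{-\infty}^\infty A\,e^{\pm i\Phi}\,d\tau=O(\lambda^{-1/2}),
\qquad A=\frac{1-e^{\mp i\theta}}{\cosh(\tau-\zeta)},\qquad
\Phi=\lambda\tau-m\theta .
\label{osc}
\end{equation}
Here $|A|\le C\min\{|\tau|,1\}e^{-|\tau|}$ and $|A'|\le Ce^{-|\tau|}$,
with $C$ independent of $m$ and $\lambda$. Moreover
\[
\theta''=-2\kappa\sinh\tau\,
\frac{\cosh^2\tau+1-\kappa^2}{(\kappa^2+\sinh^2\tau)^2},
\]
so $\theta'\le\theta'(0)=2/\kappa$ and
$|\theta''|\ge2\kappa|\sinh\tau|/\cosh^2\tau$.
\par
We apply van der Corput's lemma \cite{stein}. It states that if
$|\Phi^{(l)}|\ge\Omega$ on an interval, where either $l=2$, or $l=1$
and $\Phi'$ is monotone, then the integral over that interval is at
most an absolute constant times
$\Omega^{-1/l}(\sup|A|+\int|A'|)$. If $m\le\kappa\lambda/4$, then
$\Phi'\ge\lambda/2$ is monotone on each half-line, and the integral is
$O(1/\lambda)$. If $m>\kappa\lambda/4$, we use $l=2$. The intervals
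$2^{-j}\le|\tau|\le2^{1-j}$ contribute $O(\lambda^{-1/2}2^{-j/2})$, and
the intervals $j\le|\tau|\le j+1$ contribute
$O(\lambda^{-1/2}e^{-j/2})$. Summing over $j\ge1$ proves (\ref{osc}).
Parseval's identity now bounds the root-mean-square error of
$\hat\varrho_n$ by $O(\lambda^{n-1/2}e^{-\pi\gamma\lambda})$. Since
$e^{-\pi\gamma\lambda}=(\lambda/qM)^\gamma$, this is the order stated
in (\ref{one}).
\par
We turn to the lower bounds. Dark counts can be simulated by the
experimenter, so we may assume that there are none. Suppose that for
two distributions $\varrho^\pm$ the outcome probabilities $P^\pm_o$ of
one run satisfy $\sum_o(P_o^+-P_o^-)^2/P_o^-\le\chi^2$ at every
available setting. By the chain rule, the relative entropy between the
two complete records is at most $M\chi^2$, also for adaptive schemes.
The inequalities of Pinsker and Le Cam \cite{tsybakov} then show that
any estimator of a quantity $X$ has a mean error of at least
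\begin{equation}
\tfrac12\,|X(\varrho^+)-X(\varrho^-)|\,
\big(1-\sqrt{M\chi^2/2}\,\big)
\label{lecam}
\end{equation}
on one of the two distributions.
\par
To construct such pairs we now treat $\lambda\ge1$ as a free parameter
and define, for an integer $k\ge1$,
\begin{equation}
D(z)=2e^{-\pi\lambda/2}\Big(\frac{1-z}{2}\Big)^k\cos\lambda\zeta
=\sum_{m\ge0}c_mz^m .
\label{D}
\end{equation}
This function is analytic in the disc and continuous on its closure,
its coefficients are real, and $D(1)=0$. It is exponentially small on
the measured segment, where $\zeta$ is real. On the unit circle put
$z=-e^{i\varphi}$ with $|\varphi|<\pi$, and $T=\tan(\varphi/2)$. Then
$\zeta=s-i\pi/2$ with $\sinh s=\kappa T$, and
\begin{equation}
D=e^{ik\varphi/2}\cos^k\frac\varphi2\,
\big(e^{i\lambda s}+e^{-\pi\lambda}e^{-i\lambda s}\big),\qquad
\frac{ds}{d\varphi}=\frac{\kappa(1+T^2)}{2\sqrt{1+\kappa^2T^2}}
\le\frac1{2\cos(\varphi/2)} .
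\label{circle}
\end{equation}
For $k=1$ this gives $|D|\le2$ and $|\partial_\varphi D|\le2\lambda$,
hence $\sum_m(1+m^2/\lambda^2)c_m^2\le8$. By the Cauchy--Schwarz
inequality,
\[
\|c\|\equiv\sum_m|c_m|\le\sqrt{8(1+\pi\lambda/2)}\le5\sqrt\lambda .
\]
Further factors $(1-z)/2$ do not increase this norm. Since
$\sum_mc_m=0$, the sequences $\omega_m^\pm=2\max\{\pm c_m,0\}/\|c\|$
are probability distributions. We mix them with a thermal distribution
$\vartheta$, using a weight $w\in(0,1)$:
\begin{equation}
\varrho^\pm=(1-w)\vartheta+w\,\omega^\pm,\qquad
G^+-G^-=2wD/\|c\| .
\label{pair}
\end{equation}
\par
We also need the size of $c_n$ when $\eta<1$. Near the origin
$\zeta=ia(z)$, where $a=\arccos W$ is analytic,
$a(0)=\pi/2-\pi\gamma>0$ and $a'(0)=-2\kappa/\sqrt{1-\kappa^2}$. If
$\lambda\to\infty$ with $k=o(\lambda)$, then
$2^ke^{\pi\gamma\lambda}D(z/\lambda)\to e^{a'(0)z}$ uniformly on
compact sets. Therefore
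\begin{equation}
c_n=2^{-k}e^{-\pi\gamma\lambda}\,\frac{[\lambda a'(0)]^n}{n!}\,[1+o(1)].
\label{cn}
\end{equation}
\par
For the lower bound in (i), take $k=1$, $\vartheta_m=2^{-m-1}$ and
$w=\|c\|/(10\sqrt\lambda)\le1/2$. For $x\in[1-\eta,1]$ we have
\[
|G^+(x)-G^-(x)|\le\frac{(1-x)e^{-\pi\lambda/2}}{5\sqrt\lambda},\qquad
G^-(x)\ge\frac14,\qquad 1-G^-(x)\ge\frac{1-x}{8}.
\]
We may thus take $\chi^2=2/(\lambda e^{\pi\lambda})$. Choosing
$\lambda e^{\pi\lambda}=2M$ makes $M\chi^2=1$. The two values of
$\varrho_n$ differ by
$|c_n|/(5\sqrt\lambda)\asymp\lambda^{n-1/2}e^{-\pi\gamma\lambda}$, and
(\ref{lecam}) completes the proof of (i).
\par
The lower bounds in (ii) and (iii) are proved together, since a single
detector is the case $d=1$. Fix $0<\varepsilon<1/2$ and set
\[
J=\lceil(1+\varepsilon)n_*\rceil,\qquad\lambda=2J/\kappa,\qquad
k=d+\lceil\lambda^{0.9}\rceil .
\]
Then $e^{\pi\lambda}=M^{1+\varepsilon+o(1)}$ and $k=o(\lambda)$. We
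first show that the $c_m$ are close to a binomial distribution, shifted
by $J$ and with alternating signs. Write
\[
D(z)=(-z)^J\Big(\frac{1-z}2\Big)^k+\sum_mR_mz^m,\qquad m_1=J+k/2 .
\]
By (\ref{circle}),
\[
R(\varphi)\equiv\sum_m(-1)^mR_me^{i(m-m_1)\varphi}
=H(e^{i\psi}-1)+e^{-\pi\lambda}He^{-i(\lambda s+J\varphi)},
\]
where $H=(1+T^2)^{-k/2}$ and $\psi=\lambda(s-\kappa\varphi/2)$.
Differentiation in $\varphi$ gives
\begin{gather*}
|\psi|\le\lambda|T|^3,\qquad|\psi'|\le\lambda T^2/2,\qquad
|\psi''|\le\lambda|T|(1+T^2),\\
H'=-kTH/2,\qquad H''=[k^2T^2-k(1+T^2)]H/4 .
\end{gather*}
For $k\ge6$, Bernoulli's inequality gives $H\le(1+kT^2/6)^{-3}$. Hence,
for $j\le5$, the function $|T|^jH$ is $O(k^{-j/2})$ and vanishes at
$\varphi=\pm\pi$. It follows that $R=O(\lambda k^{-3/2})$, that
$R''=O(\lambda k^{-1/2}+\lambda^2k^{-2})=O(\lambda k^{-1/2})$, and that
$R$, $R'$ and $R''$ vanish at the endpoints. Parseval's identity for
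$R-R''/\lambda$ and the Cauchy--Schwarz inequality now yield
\[
\sum_m\Big[1+\frac{(m-m_1)^2}\lambda\Big]^{1/2}|R_m|
\le O(\lambda^{1/4})\,\sup|R-R''/\lambda|
=O(\lambda^{5/4}k^{-3/2})=O(\lambda^{-0.1}).
\]
Consequently $\|c\|=1+o(1)$ and $\sum_m|m-m_1||c_m|=o(\lambda)$, so
both $\omega^+$ and $\omega^-$ have mean $[1+o(1)]J$.
\par
In (\ref{pair}), let $\vartheta$ have mean $\varepsilon N_0$, and take
$w=(1-2\varepsilon)\min\{1,N/J\}$. For large $M$ both $\varrho^\pm$
have mean at most $N$. Since $D(-1)=1+e^{-\pi\lambda}$, their parities
differ by $2w[1+o(1)]$. For $\eta<1$, Eq.~(\ref{cn}) shows that their
$n$-photon probabilities differ by $M^{-(1+\varepsilon)\gamma+o(1)}$.
\par
It remains to show that no network tells them apart. Let $\mathcal S$
be the set of detectors that click in a run. This pattern fixes all
feed-forward settings, so its probability is that of a static network.
In that network each photon is independently registered by detector $j$
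with some probability $\eta^{(j)}$, where $\sum_j\eta^{(j)}\le\eta$.
With $x_0=1-\sum_j\eta^{(j)}$, inclusion and exclusion give
\begin{equation}
P_{\mathcal S}=\sum_{\mathcal U\subseteq\mathcal S}
(-1)^{|\mathcal S|-|\mathcal U|}
G\Big(x_0+\sum_{j\in\mathcal U}\eta^{(j)}\Big)
=\int G^{(|\mathcal S|)}\Big(x_0+\sum_{j\in\mathcal S}t_j\Big)
\prod_{j\in\mathcal S}dt_j ,
\label{pattern}
\end{equation}
where $0\le t_j\le\eta^{(j)}$. Only derivatives of order $l\le d$ at
points of $[1-\eta,1]$ occur.
\par
To bound these derivatives for $D$, take $x\in[1-\eta,1)$ and the
circle $|z-x|=\delta(1-x)$, with $\delta=(d/\lambda)^2\le1/8$. On it
$|W(z)-W(x)|\le4\delta W(x)$. Since $W(x)\ge1$,
\[
\cos\beta=\frac{2\,{\rm Re}\,W(z)}{|W(z)+1|+|W(z)-1|}
\ge\frac{1-4\delta}{1+4\delta},
\]
which implies $|\beta|\le4\sqrt\delta=4d/\lambda$. Thus
$|D(z)|\le2(1-x)^ke^{4d-\pi\lambda/2}$ on the circle. As
$l\le d\le k$, Cauchy's estimate gives
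\[
|D^{(l)}(x)|/l!\le2(e^2\lambda/d)^{2d}e^{-\pi\lambda/2}
=e^{-\pi\lambda/2+o(\lambda)} .
\]
On the other hand,
$(G^-)^{(l)}(x)/l!\ge\varrho^-_l\ge2\varepsilon\vartheta_d
=e^{-o(\lambda)}$. Inserting both bounds in (\ref{pattern}), we obtain
\[
|P^+_{\mathcal S}-P^-_{\mathcal S}|
\le e^{-\pi\lambda/2+o(\lambda)}P^-_{\mathcal S}
\]
uniformly over patterns and networks. Hence
$M\chi^2=M^{-\varepsilon+o(1)}\to0$. We apply (\ref{lecam}) to the
parity and to $\varrho_n$, and then let $\varepsilon\to0$. The bound
for the parity implies the same bound for the total error. With the
upper bounds already established, this proves (ii) and (iii).
\par
The last case is that of the amplifier. It maps a coherent state
$|\alpha\rangle$ to a thermal state of $g-1$ photons displaced by
$\sqrt g\,\alpha$. Apart from the factor $q$, the no-click probability
becomes
\[
\int\frac{d^2\alpha'}{\pi(g-1)}\,
e^{-|\alpha'-\sqrt g\alpha|^2/(g-1)}e^{-\eta|\alpha'|^2}
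=\frac{e^{-\eta_g|\alpha|^2}}{1+\eta(g-1)},\qquad
\eta_g=\frac{\eta g}{1+\eta(g-1)} .
\]
A bounded operator is determined by its expectation values in coherent
states. Therefore (\ref{model}) holds for every input state, with
$\eta$ replaced by $\eta_g$ and $q$ by $q_g=q[1+\eta(g-1)]^{-\mu}$. The
amplifier noise acts exactly as dark counts do, and at fixed gain dark
counts affect neither the order (\ref{one}) nor the limit (\ref{all}).
This gives (\ref{kg}) and the first part of (iv).
\par
For $g=(\ln M)^2$ we use (\ref{finite}), which is uniform in $\eta$ and
$q$. With $\lambda e^{\pi\lambda}=q_gM$ we still have
$\pi\lambda/\ln M\to1$. Taking $r=\lambda^{-2}$ gives
$\kappa_gy=1-O(\lambda^{-2})$, and so
$\arcsin(\kappa_gy)=\pi/2-O(1/\lambda)$. The error of $\hat\varrho_n$
is then
\[
O\big(\lambda^{2n+1/2}e^{-\pi\lambda/2}\big)
=O\big(\lambda^{2n+1}/\sqrt{q_gM}\,\big)
=O\big[M^{-1/2}(\ln M)^{2n+1+\mu}\big].
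\]
The proof of the upper bound in (ii) applies unchanged, with
$\kappa_g\to1$. Finally, $\eta_g\le1$, so every choice of gain and
attenuation can be simulated by an attenuated detector of unit
efficiency with added dark counts. The lower bound in (ii) for $\eta=1$
then completes the proof of (iv).
\par
Some comments on the scope of these results are in order. They concern
the worst case, and do not contradict the good reconstructions of
smooth or nearly pure distributions in \cite{zambra}. Prior knowledge
can help: a known cutoff, for example, restores the rate $M^{-1/2}$.
With only a bound $N$ on the mean, however, (\ref{all}) shows that a
fixed total error $\Delta<1$ requires
$\ln M\simeq2\pi N/(\kappa\Delta)$ for large $N$, whatever the
algorithm. The constant in (\ref{finite}) has not been optimized, and
the corrections to (\ref{all}) need not be small at laboratory values
of $M$. We have assumed exact calibration, and the amplifier
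compensates only losses that occur after it. Networks with $d$ of order
$\ln M$ or larger are not covered.
\par
The obstruction is nevertheless present at laboratory scale. The
normalized even and odd parts of the binomial distribution
$\binom5n/32$ have disjoint supports, yet their generating functions
differ by only $2[(1-x)/2]^5$. For one detector with $\eta=0.2$ this
gives $\chi^2<2\times10^{-9}$. By Pinsker's inequality, no test based
on $3.4\times10^7$ runs identifies which of the two is present with an
average success probability above $0.6$.
\par
We finally compare on/off detection with photon counting. A counter of
efficiency $\eta$ and unlimited resolution observes a binomial thinning
of $n$. For this model Theorem~1 of \cite{psw}, whose estimator uses
only the thinned count, gives an optimal root-mean-square error for
$\varrho_0$ of order $M^{-1/2}$ when $\eta\ge1/2$, and
$M^{-\eta/[2(1-\eta)]}$, up to logarithms, when $\eta<1/2$. For small
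$\eta$ the latter exponent is close to $\eta/2$, whereas
$\gamma\simeq\eta/2\pi$. Giving up number resolution thus divides the
exponent by $\pi$. At $\eta=0.2$, the efficiency of the heralded-photon
measurement in \cite{zambra}, the exponent is $0.035$ for the on/off
detector and $0.125$ for the counter. An amplifier in front of the
on/off detector raises it to $0.19$ for $g=10$ and to $0.38$ for
$g=100$. The amplified on/off detector then converges faster than the
unamplified counter, and it needs no phase reference.
\par
To summarize, we have given a closed-form reconstruction of photon
statistics from on/off data, with an error bound valid for every state.
It is optimal in order for each probability, including the logarithmic
factor, and optimal in its constant for the whole distribution and for
the parity. Multiplexing onto a few detectors changes neither the
exponent nor that constant. Phase-insensitive amplification lets a
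single inefficient detector estimate each probability at the rate of an
ideal photon counter, up to logarithms.

\end{document}
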